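\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hil}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Lin}{{\mathcal L}}
\newcommand{\Mul}{{\mathcal M}}
\newcommand{\Dom}{{\mathcal D}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\N}{{\mathfrak N}}
\newcommand{\WW}{{\mathbb W}}
\newcommand{\vt}{\mathbin{\overline\otimes}}
\newcommand{\hA}{{\widehat A}}
\newcommand{\hM}{{\widehat M}}
\newcommand{\hW}{{\widehat W}}
\newcommand{\hR}{{\widehat R}}
\newcommand{\hG}{{\widehat G}}
\newcommand{\hh}{{\widehat h}}
\newcommand{\heta}{{\widehat\eta}}
\newcommand{\hdelta}{{\widehat\delta}}
\newcommand{\hkappa}{{\widehat\kappa}}
\newcommand{\htau}{{\widehat\tau}}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
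\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}
\title[Duality for weighted Hopf C$^*$-algebras]{A short proof of the duality theorem\\ for weighted Hopf C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the duality theorem of Masuda, Nakagami and Woronowicz. The dual Haar weight comes from one identity between convolution products. The C$^*$-algebraic properties of the dual come from applying the antipode to the pentagonal equation. The left Haar weight, the modular element and the theory of manageable unitaries are not used. The uniqueness of the Haar weight and the properties of the modular element are derived afterwards.
\end{abstract}

\maketitle

\section{Introduction}

A locally compact group has a Haar measure by a theorem, whereas a locally compact quantum group has one by an axiom. The duality theorem for quantum groups is therefore mainly an existence theorem. Writing down the dual algebra and its comultiplication is easy. The work lies in showing that they satisfy the axioms again, and above all in producing the dual Haar weight.

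For Kac algebras this was done by Kac and Vainerman and by Enock and Schwartz (see \cite{ES}). Baaj and Skandalis \cite{BS} isolated the part of the theory which depends only on the multiplicative unitary, and Masuda and Nakagami \cite{MN} allowed an unbounded antipode. The general theorem is due to Kustermans and Vaes \cite{KV1,KV2} and, with different axioms, to Masuda, Nakagami and Woronowicz \cite{MNW}, whose objects are called weighted Hopf C$^*$-algebras. The most economical later account that we know is Van Daele's \cite{VD}, written for von Neumann algebras.

Two steps of these proofs are expensive. The first is the construction of the dual weight. In \cite{MNW} one analyses the Radon--Nikodym cocycle of the left and right Haar weights, builds from it a candidate for the dual modular operator, and proves a density theorem for this candidate. In \cite{KV1} the construction also comes after the modular element, which is used to write down the dual modular group. In \cite{VD} the dual weight comes from a left Hilbert algebra, whose involution is controlled by a closed operator implementing the antipode. The second expensive step is to show that the dual is a proper C$^*$-bialgebra with the cancellation property. Here \cite{KV1,KV2,MNW} rely on Woronowicz's theory of manageable multiplicative unitaries \cite{Wo}.

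We replace both steps by short computations with bounded operators.
\begin{enumerate}
\item The unitary antipode $R$ reverses convolution products. Written in the GNS space of the right Haar weight, this fact is the identity \eqref{key}. It shows at once that the dual GNS map is closable and that its closure is injective, which is all one needs to define the dual weight. No second weight, no dual Hilbert algebra and no dual modular group has to be constructed.
\item Applying the antipode to the last leg of the pentagonal equation shows that the Kac--Takesaki operator stays unitary in the universal representation of the dual algebra. By Dini's theorem it is then a multiplier (Proposition \ref{multiplier}). This replaces \cite{Wo}.
\end{enumerate}
We start from the axioms of \cite{MNW} and quote no result about quantum groups or multiplicative unitaries. Note that \cite{KV1,KV2,VD} assume two Haar weights and construct the antipode. We do not claim to shorten that construction.

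Much of the surrounding material is known, and is proved here so that nothing is left out. Section \ref{KT} condenses the opening of \cite{MNW}, including the use of Dini's theorem and the use of $R$ to prove unitarity; Liouville's theorem takes the place of Carlson's. That the $\sigma$-weak topology is intrinsic (cf.\ Lemma \ref{normal}) is known from \cite{SW}. The formula for the dual GNS map is the usual one \cite{ES,KV1,MNW}. The test elements $R(a)b$ in Section \ref{dual} are the products of left and right square integrable elements with which Kustermans and Vaes construct the antipode. The unitarity in (2) is a special case of results in \cite{Ku,BDS}, obtained there after duality is known.

Section \ref{defs} contains the definitions and the statements. In Section \ref{KT} we construct the Kac--Takesaki operator, in Section \ref{bialg} the dual bialgebra, and in Section \ref{dual} the dual weight. The proof of the duality theorem ends there. Sections \ref{unique} and \ref{modular} are a complement. They recover the structure theorem of \cite{MNW}, so that nothing is lost by taking the shorter route. The standard facts on weights and analytic generators which we use are stated in the appendices.

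\section{Definitions and main results}
\label{defs}

Inner products are linear in the second variable, and $\omega_{x,y}(a)=(x|ay)$. We write $[X]$ for the closed linear span of $X$ and $\Mul(A)$ for the multiplier algebra of $A$. Tensor products of C$^*$-algebras are minimal. For a functional $\varphi$ we put $\varphi^*(a)=\overline{\varphi(a^*)}$, and we abbreviate $\varphi\circ R$ to $\varphi R$, and so on. For a densely defined map $\kappa$, the notation $\varphi\kappa\in A^*$ means that $\varphi\circ\kappa$ is bounded.

Let $A\neq0$ be a separable C$^*$-algebra and let $\delta\in\Mor(A,A\otimes A)$ be coassociative. The pair $(A,\delta)$ is a \emph{proper C$^*$-bialgebra with the cancellation property} if
\[
[\delta(A)(1\otimes A)]=[(A\otimes1)\delta(A)]=A\otimes A .
\]
For $a\in A$ and $\varphi,\psi\in A^*$ we then have the convolution products
\[
\varphi*a=(\id\otimes\varphi)\delta(a)\in A,\quad
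a*\varphi=(\varphi\otimes\id)\delta(a)\in A,\quad
\varphi*\psi=(\varphi\otimes\psi)\delta ,
\]
and $(\varphi*\psi)(a)=\varphi(\psi*a)=\psi(a*\varphi)$. A weight $h$ is \emph{locally finite} if $\N_h=\{a:h(a^*a)<\infty\}$ is dense. Strict faithfulness is recalled in Appendix \ref{appA}.

\begin{Def}[\cite{MNW}]
A proper C$^*$-bialgebra $(A,\delta)$ with the cancellation property is a \emph{weighted Hopf C$^*$-algebra} if it carries a locally finite, lower semicontinuous, strictly faithful weight $h$ and a map $\kappa$ with the following properties.
\begin{enumerate}
\item $h(\varphi*a)=\varphi(1)h(a)$ for $\varphi\in A^*_+$ and $a\in A_+$ with $h(a)<\infty$.
\item $\kappa=R\tau_{i/2}$, where $\tau$ is a pointwise norm continuous one parameter automorphism group and $R$ is an involutive $*$-antiautomorphism commuting with $\tau$.
\item $h\tau_t=\lambda^th$ for some $\lambda>0$ and all $t\in\mathbb R$.
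\item $h((\varphi*a^*)b)=h(a^*(\varphi\kappa*b))$ for $a,b\in\N_h$ and $\varphi\in A^*$ with $\varphi\kappa\in A^*$.
\end{enumerate}
\end{Def}

Conditions 1 and 4 are the right invariance and the strong right invariance. We fix such data. Put $\N=\N_h$, let $\eta:\N\to\Hil$ be the GNS map, and regard $A$ as a subalgebra of $M=A''\subset\Lin(\Hil)$, so that $M_*\subset A^*$. The map $\eta(a)\mapsto\eta(a^*)$ has a closure $S=J\Delta^{1/2}$, and $F=S^*=J\Delta^{-1/2}$. We put $m^\top=Jm^*J$ for $m\in\Lin(\Hil)$.

Let $\I$ be the space of \emph{$L^2$-bounded} functionals: those $\varphi\in M_*$ for which there is $z_\varphi\in\Hil$ with
\begin{equation}
\label{L2}
\varphi(a)=(z_\varphi|\eta(a)),\qquad a\in\N .
\end{equation}
By Appendix \ref{appA}, $\I$ is dense in $M_*$, the vectors $z_\varphi$ are dense in $\Hil$, and $\Hil$ is separable.

\begin{Thm}[Duality]
\label{main}
There is a unique unitary $W\in\Lin(\Hil)\vt M$ whose slices $W_\varphi=(\id\otimes\varphi)W$ satisfy $W_\varphi\eta(a)=\eta(\varphi*a)$. With $\Sigma$ the flip, put
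\[
\hW=\Sigma W^*\Sigma,\qquad
\hA=[W_\varphi^*:\varphi\in M_*],\qquad
\hdelta(b)=\hW(b\otimes1)\hW^* .
\]
\begin{enumerate}
\item $(\hA,\hdelta)$ is a weighted Hopf C$^*$-algebra, with $\hR(b)=b^\top$, $\htau_t=\Ad\Delta^{it}$ and scaling constant $\lambda^{-1}$. Its Haar weight has a GNS map $\heta$ with values in $\Hil$ such that $\heta(W_\varphi^*)=z_\varphi$ for $\varphi\in\I$.
\item The Kac--Takesaki operator of $(\hA,\hdelta)$ is $\hW$, and the dual of $(\hA,\hdelta)$ is $(A,\delta)$.
\end{enumerate}
\end{Thm}

The complementary structure theorem reads as follows. Here $\varsigma$ is the flip automorphism, and $\sigma_t=\Ad\Delta^{it}$ on $M$.

\begin{Thm}
\label{structure}
\begin{enumerate}
\item $(A,\delta)$ determines $R$ and $\tau$, and determines $h$ up to a positive factor.
\item $\delta R=\varsigma(R\otimes R)\delta$ and $\delta\tau_t=(\tau_t\otimes\tau_t)\delta$.
\item $\sigma$ restricts to a pointwise norm continuous automorphism group of $A$, and $h(\sigma_{i/2}(a)\sigma_{i/2}(a)^*)=h(a^*a)$ for $a\in\Dom(\sigma_{i/2})$.
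\item $\delta\sigma_t=(\sigma_t\otimes\tau_t)\delta$.
\item There is a strictly positive $\rho$ affiliated with $A$ such that $h(a*\varphi)=\varphi(\rho)h(a)$ for $\varphi\in A^*_+$ and $a\in A_+$ with $h(a)<\infty$. Here $\varphi(\rho)=\lim_n\varphi(n\rho(n+\rho)^{-1})\in[0,\infty]$. Moreover $\delta(\rho)=\rho\otimes\rho$, $\tau_t(\rho)=\rho$ and $R(\rho)=\rho^{-1}$.
\item $h^L=hR$ is left invariant, $(Dh^L:Dh)_t=\lambda^{-it^2/2}\rho^{it}$ and $\sigma_t(\rho)=\lambda^{-t}\rho$.
\end{enumerate}
\end{Thm}

Of these assertions only the second enters the proof of Theorem \ref{main}.

\section{The Kac--Takesaki operator and its matrix elements}
\label{KT}

We use Dini's theorem in the following form. If an increasing net of positive elements of a C$^*$-algebra $B$ converges on every state to an element of $B$, then it converges in norm.

Let $A^{**}$ act on the space $\Hil_u$ of the universal representation, and let $(e_j)$ be an orthonormal basis of $\Hil_u$. For $\zeta\in\Hil_u$ put $\varphi=\omega_{\zeta,\zeta}$ and $\varphi_j=\omega_{e_j,\zeta}$. Matrix multiplication gives $\varphi*(a^*a)=\sum_j(\varphi_j*a)^*(\varphi_j*a)$ in $A^{**}$, hence in norm. By lower semicontinuity alone,
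\begin{equation}
\label{parseval}
h(\varphi*(a^*a))=\sum_jh\bigl((\varphi_j*a)^*(\varphi_j*a)\bigr).
\end{equation}

\begin{Prop}
\label{isometry}
There is an isometry $\WW\in\Lin(\Hil)\vt A^{**}$ whose slices $W_\varphi=(\id\otimes\varphi)\WW$ satisfy
\begin{equation}
\label{Wphi}
W_\varphi\eta(a)=\eta(\varphi*a),\qquad \varphi\in A^*,\ a\in\N .
\end{equation}
\begin{enumerate}
\item The map $\varphi\mapsto W_\varphi$ is injective, and $W_\varphi W_\psi=W_{\varphi*\psi}$.
\item The elements $W(x,y)=(\omega_{x,y}\otimes\id)\WW$ lie in $A$ and span a dense subspace.
\item $\delta(a)\WW=\WW(a\otimes1)$ for $a\in A$.
\end{enumerate}
\end{Prop}

\begin{proof}
For $a\in\N$, right invariance and \eqref{parseval} give $\varphi_j*a\in\N$ and $\sum_j\|\eta(\varphi_j*a)\|^2=\|\zeta\|^2\|\eta(a)\|^2$. Every unit vector belongs to a basis, and every element of $A^*$ is of the form $\omega_{\xi,\zeta}$. So \eqref{Wphi} defines operators with $\|W_{\omega_{\xi,\zeta}}\|\le\|\xi\|\|\zeta\|$. By polarization in each variable,
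\[
\WW(x\otimes\zeta)=\sum_jW_{\omega_{e_j,\zeta}}x\otimes e_j
\]
defines an isometry. Its slice by $\omega_{\xi,\zeta}$ is $W_{\omega_{\xi,\zeta}}$, which depends only on the restriction of $\omega_{\xi,\zeta}$ to $A$. Hence $\WW\in\Lin(\Hil)\vt A^{**}$.

Ad 1. If $W_\varphi=0$, then $\id\otimes\varphi$ vanishes on $(A\otimes1)\delta(A)$, so $\varphi=0$. The product formula is coassociativity.

Ad 2. For $\psi\in\I$ and $a\in\N$ we have $(z_\psi|W_\varphi\eta(a))=\varphi(a*\psi)$. So $W(z_\psi,\eta(a))=a*\psi\in A$, and by continuity all $W(x,y)$ lie in $A$. The density follows from Assertion 1.

Ad 3. Let $(y,c)$ be a right bounded pair as in (A1) of Appendix \ref{appA}. For $b\in\N$,
\[
(c\otimes1)\WW(\eta(b)\otimes\zeta)=\sum_j(\varphi_j*b)y\otimes e_j=\delta(b)(y\otimes\zeta).
\]
Compare this formula for $b$ and for $ab$. Since $c\otimes1$ commutes with $\delta(a)$, we get $(c\otimes1)(\delta(a)\WW-\WW(a\otimes1))=0$. The operators $c$ are strongly dense in $M'$.
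\end{proof}

In terms of these operators, strong right invariance says exactly that
\begin{equation}
\label{SRI}
W_{\varphi\kappa}=(W_{\varphi^*})^*=(\id\otimes\varphi)(\WW^*)\qquad\text{whenever }\varphi,\varphi\kappa\in A^* .
\end{equation}

\begin{Prop}
\label{liouville}
For $\varphi\in A^*$ and $t\in\mathbb R$ we have
\begin{equation}
\label{JD}
W_{\varphi\tau_t}=\Delta^{-it}W_\varphi\Delta^{it},\qquad W_{\varphi R}=JW_\varphi^*J .
\end{equation}
\end{Prop}

\begin{proof}
Since $W(x,y)\in A$, we may assume that $\varphi$ is entire (Appendix \ref{appB}). From $(\varphi*a)^*=\varphi^**a^*$ we get $SW_\varphi\supset W_{\varphi^*}S$. With \eqref{SRI} this gives
\begin{equation}
\label{half}
(x|W_\varphi y)=(SW_\varphi y|Fx)=(Sy|W_{\varphi\kappa}Fx),\qquad x\in\Dom(F),\ y\in\Dom(S).
\end{equation}
Let $x,y$ have compact spectral support for $\log\Delta$. The function
\[
f_{\varphi,x,y}(w)=(\Delta^{-i\bar w}x\,|\,W_{\varphi\tau_w}\Delta^{-iw}y)
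\]
is entire and bounded on horizontal strips. With $w'=w+i/2$ we have
\[
S\Delta^{-iw}y=\Delta^{-i\bar w'}Jy,\qquad F\Delta^{-i\bar w}x=\Delta^{-iw'}Jx,\qquad \varphi\tau_w\kappa=\varphi R\tau_{w'} .
\]
So \eqref{half} reads $f_{\varphi,x,y}(w)=f_{\varphi R,Jy,Jx}(w+i/2)$. Using this twice, we see that $f_{\varphi,x,y}$ has period $i$. By Liouville's theorem it is constant, which is the first formula. The equality $f_{\varphi,x,y}(0)=f_{\varphi R,Jy,Jx}(0)$ is the second.
\end{proof}

By \eqref{JD} and Assertion 1 of Proposition \ref{isometry},
\begin{equation}
\label{reverse}
(\varphi*\psi)R=\psi R*\varphi R,\qquad(\varphi*\psi)\tau_t=\varphi\tau_t*\psi\tau_t .
\end{equation}
This is Assertion 2 of Theorem \ref{structure}. Formula \eqref{JD} also shows that the normal $*$-antiautomorphism $\top\otimes R$ of $\Lin(\Hil)\vt A^{**}$ fixes $\WW$. It turns $\WW^*\WW=1$ into $\WW\WW^*=1$, so $\WW$ is unitary. Therefore
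\begin{equation}
\label{conv}
\varphi*a=(\id\otimes\varphi)(\WW(a\otimes1)\WW^*),
\end{equation}
and $a\mapsto\varphi*a$ extends to a normal map on $M$ for every $\varphi\in A^*$. In particular $M_**A^*\subset M_*$.

Let $W\in\Lin(\Hil)\vt M$ be the image of $\WW$. This is the unitary of Theorem \ref{main}. The formula $\delta(m)=W(m\otimes1)W^*$ extends $\delta$ to $M$, and the product formula for the $W_\varphi$ becomes the pentagonal equation
\begin{equation}
\label{pentagon}
W_{12}W_{13}=(\id\otimes\delta)W=W_{23}W_{12}W_{23}^* .
\end{equation}

\begin{Lem}
\label{normal}
\begin{enumerate}
\item Let $L\subset A^*$ be the space of normal functionals of a nonzero nondegenerate representation $\pi$. If $A^**L\subset L$, then $M_*\subset L$.
\item $R$ and $\tau$ extend to $M$, and $t\mapsto\varphi\tau_t$ is norm continuous for $\varphi\in M_*$.
\end{enumerate}
\end{Lem}

\begin{proof}
Ad 1. We have $M_**L\subset M_*\cap L$. If $M_**L$ annihilates $m\in M$, then $(\id\otimes\pi)(\WW(m\otimes1)\WW^*)=0$, so $m=0$. Hence $M_*=[M_**L]\subset L$.

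Ad 2. For $\pi(a)=R(a)^\top$ we have $L=M_*R$, and $A^**L\subset L$ by \eqref{reverse}. So $M_*\subset M_*R$, and equality holds since $R^2=\id$. The group $\tau$ is implemented by the unitary group
\[
Q^{2it}\eta(a)=\lambda^{-t/2}\eta(\tau_t(a)),
\]
whose continuity is seen by pairing with the vectors $z_\varphi$.
\end{proof}

From now on $\kappa$ also denotes the $\sigma$-weakly closed map $R\tau_{i/2}$ on $M$.

\section{Pentagonal equation and the dual bialgebra}
\label{bialg}

By \eqref{SRI} for entire $\varphi\in M_*$, the algebra $[W_\varphi:\varphi\in M_*]$ is self-adjoint, so it equals $\hA$. It is separable, and it is nondegenerate because $W$ is unitary. By \eqref{JD},
\begin{equation}
\label{hatRtau}
\hR(W_\varphi)=W_{\varphi R},\qquad\htau_t(W_\varphi)=W_{\varphi\tau_{-t}} .
\end{equation}
Thus $\htau$ is a pointwise norm continuous automorphism group of $\hA$, and $\hR$ is an involutive $*$-antiautomorphism of $\hA$ commuting with it. We put $\hkappa=\hR\htau_{i/2}$. Let $\K$ be the algebra of compact operators on $\Hil$, with matrix units $e_{jk}$.

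\begin{Lem}
\label{dini}
Let $B$ be a C$^*$-algebra. A unitary $X\in B^{**}\vt\Lin(\Hil)$ whose matrix entries $x_{jk}$ lie in $B$ belongs to $\Mul(B\otimes\K)$.
\end{Lem}

\begin{proof}
For $b\in B$ the series $\sum_j(x_{jk}b)^*(x_{jk}b)=b^*b$ converges in norm by Dini's theorem. So $X(b\otimes e_{kl})=\sum_jx_{jk}b\otimes e_{jl}$ converges in $B\otimes\K$. The same applies to $X^*$.
\end{proof}

Let $N$ be a von Neumann algebra. We call $X\in N\vt M$ \emph{admissible} if
\[
(\omega\otimes\id)X\in\Dom(\kappa)\quad\text{and}\quad\kappa((\omega\otimes\id)X)=(\omega\otimes\id)(X^*)\qquad\text{for all }\omega\in N_* .
\]
By Appendix \ref{appB} this is the same as $(\id\otimes\varphi\kappa)X=(\id\otimes\varphi)(X^*)$ for all entire $\varphi\in M_*$. So $W$ is admissible. If $X$ and $Y$ are admissible, then so is $X_{13}Y_{23}$, because $\kappa$ is closed and antimultiplicative.

\begin{Prop}
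\label{multiplier}
$W\in\Mul(\hA\otimes\K)$.
\end{Prop}

\begin{proof}
As a matrix with respect to the second leg, $W$ has entries in $\hA$, and its finite corners are contractions. The same matrix therefore defines a contraction $U\in\hA^{**}\vt\Lin(\Hil)$, with $(\id\otimes\varphi)U=W_\varphi\in\hA$ for $\varphi\in\Lin(\Hil)_*$. These slices show that $U$ lies in $\hA^{**}\vt M$, is admissible, is fixed by $\hR\otimes R$, and satisfies $(\id\otimes\delta)U=U_{12}U_{13}$. The last relation can be written as
\[
U_{12}\,(U_{13}W_{23})=W_{23}\,U_{12}.
\]
Both $U_{13}W_{23}$ and $W_{23}$ are admissible, and $U_{12}$ does not involve the third leg. Applying $\kappa$ to that leg, we obtain
\[
U_{12}\,W_{23}^*U_{13}^*=W_{23}^*\,U_{12}.
\]
Multiplication by $W_{23}$ on the left gives $U_{12}U_{13}U_{13}^*=U_{12}$. Slicing the second leg, we find $(b\otimes1)(UU^*-1)=0$ for all $b\in\hA$. Hence $UU^*=1$, and applying $\hR\otimes R$ we get $U^*U=1$. By Lemma \ref{dini}, $U$ is a multiplier of $\hA\otimes\K$. Its image on $\Hil\otimes\Hil$ is $W$.
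\end{proof}

So $\hW\in\Mul(\K\otimes\hA)$, and for every $\mu\in\hA^*$ we may form
\[
\hW_\mu=(\id\otimes\mu)\hW=(\mu\otimes\id)(U^*)\in M .
\]

\begin{Prop}
\label{hatbialg}
\begin{enumerate}
\item $(\hA,\hdelta)$ is a proper C$^*$-bialgebra with the cancellation property.
\item If $\mu,\mu\hkappa\in\hA^*$, then $\hW_{\mu\hkappa}=(\hW_{\mu^*})^*$.
\end{enumerate}
\end{Prop}

\begin{proof}
Ad 1. We use the computation of \cite{BS}. Taking adjoints in \eqref{pentagon} and exchanging the outer legs gives $(\id\otimes\hdelta)\hW=\hW_{12}\hW_{13}$. Also $\hA=[(\omega\otimes\id)\hW]$, where $\omega$ runs over $\Lin(\Hil)_*$. Since $\hW(\K\otimes\hA)=\K\otimes\hA$,
\begin{align*}
[\hdelta(\hA)(1\otimes\hA)]
&=[(\omega\otimes\id\otimes\id)(\hW_{12}\hW_{13}(\K\otimes1\otimes\hA))]\\
&=[(\omega\otimes\id\otimes\id)(\hW_{12}(\K\otimes1\otimes\hA))]=\hA\otimes\hA .
\end{align*}
In the same way, absorbing $\hW_{12}$ into $\K\otimes\hA\otimes1$ on the left gives $[(\hA\otimes1)\hdelta(\hA)]=\hA\otimes\hA$. In particular $\hdelta\in\Mor(\hA,\hA\otimes\hA)$. Both iterates of $\hdelta$ send $(\omega\otimes\id)\hW$ to the slice of $\hW_{12}\hW_{13}\hW_{14}$ by $\omega$, so $\hdelta$ is coassociative.

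Ad 2. For entire $\varphi\in M_*$, formula \eqref{hatRtau} gives $W_{\varphi\kappa}\in\Dom(\hkappa)$ and $\hkappa(W_{\varphi\kappa})=W_\varphi$. By \eqref{SRI} this means that
\[
\hkappa((\varphi\otimes\id)\hW)=(\varphi\otimes\id)(\hW^*).
\]
Now apply $\mu$, and recall that such $\varphi$ separate the points of $M$.
\end{proof}

\section{The dual GNS map and duality}
\label{dual}

Let $\hM=\hA''$. We give $\hM\oplus\Hil$ the product of the $\sigma$-weak and weak topologies, and let $\Gamma$ be the closure of the linear subspace
\[
\Gamma_0=\{(W_\varphi^*,z_\varphi):\varphi\in\I\}.
\]
The next proposition is the central step.

\begin{Prop}
\label{graph}
$\Gamma$ is the graph of an injective linear map $\heta$.
\end{Prop}

\begin{proof}
The set $\N_0=\N\cap R(\N)$ is $R$-invariant. It contains $R(a)b$ for $a,b\in\N$, since $R(R(a)b)=R(b)a$. As $\eta(R(a)b)=R(a)\eta(b)$, the space $\eta(\N_0)$ is dense in $\Hil$.

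Let $\varphi,\psi\in\I$ and $a\in\N_0$. By \eqref{reverse}, $(\psi*\varphi R)(a)=(\varphi*\psi R)(R(a))$. In other words,
\begin{equation}
\label{key}
\bigl(z_\psi\,\big|\,W_{\varphi R}\,\eta(a)\bigr)=\bigl(z_\varphi\,\big|\,W_{\psi R}\,\eta(R(a))\bigr).
\end{equation}
Since $W_{\varphi R}=JW_\varphi^*J$, continuity gives
\[
\bigl(z_\psi\,\big|\,JbJ\eta(a)\bigr)=\bigl(z\,\big|\,JW_\psi^*J\eta(R(a))\bigr)\qquad\text{for all }(b,z)\in\Gamma .
\]
The vectors $z_\psi$ are dense in $\Hil$, and the operators $W_\psi^*$ are dense in the nondegenerate algebra $\hA$. So the left side vanishes for all $\psi$ and $a$ exactly when $b=0$, and the right side does so exactly when $z=0$.
\end{proof}

As in \eqref{conv}, the map $b\mapsto\mu*b=(\id\otimes\mu)(\hW(b\otimes1)\hW^*)$ is normal on $\hM$ for every $\mu\in\hA^*$, whether or not $\mu$ is normal.

\begin{Prop}
\label{covariance}
For $b\in\Dom(\heta)$, $m\in\hM$, $\mu\in\hA^*$ and $t\in\mathbb R$, the elements $mb$, $\mu*b$ and $\htau_t(b)$ lie in $\Dom(\heta)$, and
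\[
\heta(mb)=m\heta(b),\qquad
\heta(\mu*b)=\hW_\mu\heta(b),\qquad
\heta(\htau_t(b))=\lambda^{-t/2}Q^{2it}\heta(b).
\]
\end{Prop}

\begin{proof}
Let $\varphi\in\I$, $\chi\in M_*$ and $d\in M$. By \eqref{L2}, the functionals $\varphi*\chi$, $\varphi(d^*\,\cdot\,)$ and $\varphi\tau_{-t}$ belong to $\I$, with
\begin{equation}
\label{module}
z_{\varphi*\chi}=W_\chi^*z_\varphi,\qquad z_{\varphi(d^*\cdot)}=dz_\varphi,\qquad z_{\varphi\tau_{-t}}=\lambda^{-t/2}Q^{2it}z_\varphi .
\end{equation}
(The middle formula is clear for $d\in A$, and extends to $M$ by normality.) Since $\Gamma$ is closed, it is enough to treat $b=W_\varphi^*$ and $m=W_\chi^*$. Then $mb=W_{\varphi*\chi}^*$ and $\htau_t(b)=W^*_{\varphi\tau_{-t}}$. With $d=\hW_\mu$ we also have
\[
\mu*b=(\varphi^*\otimes\id\otimes\mu)(\hW_{12}\hW_{13})=(\varphi^*\otimes\id)(\hW(d\otimes1))=W^*_{\varphi(d^*\cdot)} .
\]
So the three formulae are those of \eqref{module}.
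\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Ad 1. By Propositions \ref{graph} and \ref{covariance} and Lemma \ref{weight}, the formula $\hh(b^*b)=\|\heta(b)\|^2$ defines a normal semifinite faithful weight on $\hM$. Its restriction to $\hA$ is lower semicontinuous. The two projections of $\Gamma_0$ are dense in $\hA$ and in $\Hil$, so this restriction is locally finite and has $\heta|_\hA$ as a GNS map. It is strictly faithful by (A2) and Lemma \ref{strict}.

We check the four axioms. Let $\mu=\omega_{\zeta,\zeta}\in\hA^*_+$ and $b\in\hA\cap\Dom(\heta)$. Formula \eqref{parseval}, applied to $(\hA,\hdelta,\hh)$, and Proposition \ref{covariance} give
\[
\hh(\mu*(b^*b))=\sum_j\|\hW_{\omega_{e_j,\zeta}}\heta(b)\|^2=\|\hW(\heta(b)\otimes\zeta)\|^2=\mu(1)\hh(b^*b).
\]
Here the second leg of the unitary multiplier $\hW$ acts in the universal representation. This is right invariance. The map $\hkappa$ has the required form by definition, and $\hh\htau_t=\lambda^{-t}\hh$ by Proposition \ref{covariance}. Since $\heta(\mu*b)=\hW_\mu\heta(b)$, strong right invariance is Assertion 2 of Proposition \ref{hatbialg}.

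Ad 2. The same formula says that $\hW$ is the Kac--Takesaki operator of $(\hA,\hdelta)$. As $\Sigma\hW^*\Sigma=W$, the second dual is the algebra $[(\omega\otimes\id)W]$ with the comultiplication $a\mapsto W(a\otimes1)W^*$. By Proposition \ref{isometry} this is $(A,\delta)$.
\end{proof}

\section{Uniqueness of the Haar weight}
\label{unique}

We turn to Theorem \ref{structure}, for which we use the modular theory of Appendix \ref{appC}. From here on $h$, $\N$ and $\eta$ refer to the extension of the Haar weight to $M$. By continuity \eqref{L2} and \eqref{Wphi} remain true. Formula \eqref{parseval} holds for $a\in M$ and for any normal weight. In particular $h$ is right invariant on $M$.

The plan of proving uniqueness by showing that a Connes cocycle is scalar is taken from \cite{MNW,VD}; in \cite{VD} it is attributed to Str\u atil\u a, Voiculescu and Zsid\'o. For the following lemma compare \cite{KV1}.

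\begin{Lem}
\label{ergodic}
\begin{enumerate}
\item If $m\in M$ and $\delta(m)=1\otimes m$ or $\delta(m)=m\otimes1$, then $m$ is a scalar.
\item A $\sigma$-weakly closed left ideal of $M$ which is invariant under all maps $m\mapsto\varphi*m$, $\varphi\in M_*$, is $0$ or $M$.
\end{enumerate}
\end{Lem}

\begin{proof}
Ad 1. The two cases are exchanged by $R$, so let $\delta(m)=1\otimes m$. This condition is $\tau$-invariant. Passing to Gaussian averages, we may assume that $m\in\Dom(\kappa)$. Applying $\kappa$ to the second leg of $W(m\otimes1)=(1\otimes m)W$ gives $W^*(m\otimes1)=W^*(1\otimes\kappa(m))$. Hence $m$ is a scalar.

Ad 2. The ideal is $Mp$ for a projection $p$, and invariance gives $\delta(p)((1-p)\otimes1)=0$. So $(p\otimes1)W^*((1-p)\otimes1)=0$, that is, $p\hA(1-p)=0$. Hence $p$ commutes with $\hA$, and $\delta(p)=p\otimes1$.
\end{proof}

\begin{Thm}
\label{uniqueness}
Let $k$ be a normal weight on $M$ such that $k(\varphi*a)=\varphi(1)k(a)$ whenever $\varphi\in M_*^+$ and $k(a)<\infty$. Then $k=ch$ for some $c\in[0,\infty]$.
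\end{Thm}

\begin{proof}
By \eqref{parseval}, the left ideals $\N_k$ and $\{a:k(a^*a)=0\}$ are invariant under convolution by $M_*$. By Lemma \ref{ergodic}, either $k=0$, or $k=\infty\cdot h$, or $k$ is semifinite and faithful. Consider the last case.

The construction in Proposition \ref{isometry}, applied to $k$ and to normal functionals, gives an isometry $V\in\Lin(\Hil_k)\vt M$ with slices $V_\varphi$ and with $(\id\otimes\delta)V=V_{12}V_{13}$. Then $V_{13}W_{23}=V_{12}^*W_{23}V_{12}$ is admissible. So $v=(\omega\otimes\id)V$ and $v'=(\omega\otimes\id)(V^*)$ satisfy $\kappa(vm)=\kappa(m)v'$ for all $m=W(x,y)$. These $m$ span a dense $\tau$-invariant subspace, hence a core for $\kappa$. We may thus take $m=1$, and $V$ is admissible.

Let $S_k$ and $\Delta_k$ be as in (C2), and let $\varphi\in M_*$ be entire. As before, $S_kW_\varphi\supset V_{\varphi^*}S_k$. Take adjoints, replace $\varphi$ by $(\varphi\kappa)^*$ and use the admissibility of $V$ and $W$. This gives $S_k^*V_{\varphi^*}\supset W_{\varphi\tau_i}S_k^*$, and so
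\[
\Delta_kW_\varphi\supset W_{\varphi\tau_i}\Delta_k .
\]
The function $f_{\varphi,x,y}$ of Proposition \ref{liouville}, formed with $\Delta_k$, therefore has period $i$ and is constant. Thus $\Ad\Delta_k^{it}$ and $\Ad\Delta^{it}$ agree on $\hA$, and $(Dk:Dh)_t=\Delta_k^{it}\Delta^{-it}$ lies in $M\cap\hA'$. By Lemma \ref{ergodic} it is a scalar, necessarily of the form $c^{it}$. Hence $k=ch$.
\end{proof}

\begin{proof}[Proof of Assertion 1 of Theorem \ref{structure}]
Let $h_1$ and $\kappa_1$ be a second set of data, and let $L$ be the space of normal functionals of the GNS representation of $h_1$. By Section \ref{KT}, $L$ and $M_*$ are two-sided convolution ideals of $A^*$. So $L=M_*$ by Lemma \ref{normal}, applied to each set of data. Hence $h_1$ extends to a right invariant normal semifinite faithful weight on $M$, and $h_1=ch$. The two weights give the same operators $W_\varphi$, $J$ and $\Delta$, and these determine $R$ and $\tau$ by \eqref{JD}.
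\end{proof}

\begin{Cor}
The dual does not depend on the choice of $h$ and $\kappa$. The antipode and the Haar weight constructed on the second dual are $\kappa$ and $h$.
\end{Cor}

\begin{proof}
Only the normalization of the weight needs a proof. Let $\mu\ne0$ be $L^2$-bounded for $\hh$, with vector $z$. The GNS map of the second dual sends $\hW_\mu^*$ to $z$. For $\varphi\in\I$ we have $\varphi(\hW_\mu^*)=\overline{\mu(W_\varphi^*)}=(z_\varphi|z)$. By the Hahn--Banach theorem, $(\hW_\mu^*,z)$ also lies in the graph of $\eta$.
\end{proof}

\section{The modular element}
\label{modular}

By \eqref{reverse}, $R(a*\varphi)=\varphi R*R(a)$, so $h^L=hR$ is left invariant. Its modular group is $\sigma_t^L=R\sigma_{-t}R$. We put
\[
\nabla=\Delta_{h^L},\qquad u_t=(Dh^L:Dh)_t=\nabla^{it}\Delta^{-it},\qquad\beta_t=\sigma^L_t\tau_t .
\]

\begin{proof}[Proof of Assertions 3 and 4 of Theorem \ref{structure}]
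We follow \cite{MNW}. By \eqref{JD}, the map $\Ad\Delta^{it}\otimes\tau_t$ fixes $W$. This gives Assertion 4. Conjugating by $R$ we get $\delta\sigma^L_t=(\tau_{-t}\otimes\sigma_t^L)\delta$, and so $\delta\beta_t=(\id\otimes\beta_t)\delta$. By \eqref{pentagon}, $X=W^*(\id\otimes\beta_t)(W)$ then satisfies $(\id\otimes\delta)X=X_{13}$. Lemma \ref{ergodic} yields a strongly continuous family of unitaries $v_t$ with
\begin{equation}
\label{shift}
(\id\otimes\beta_t)W=W(v_t\otimes1).
\end{equation}
Thus $\beta_t(W(x,y))=W(x,v_ty)$. So $\beta$, and with it $\sigma^L$ and $\sigma$, preserves $A$ and is pointwise norm continuous there. The KMS condition is inherited from $M$.
\end{proof}

The modular element will now be read off from the dual. The relation in the next lemma is a form of the known formulae linking a quantum group with its dual \cite{KV2,VD}. Here it is the starting point, and it again comes from \eqref{key}.

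\begin{Lem}
\label{nabla}
The operator $\widehat\nabla$ attached to $(\hA,\hdelta)$ equals $\nabla^{-1}$.
\end{Lem}

\begin{proof}
The weight $h^L$ has the GNS map $a\mapsto J\eta(R(a)^*)$. So $G=JS_{h^L}$ is the closure of $\eta(a)\mapsto\eta(R(a))$, $a\in\N\cap R(\N)$, and $G^*G=\nabla$. Since $G=G^{-1}$, we have $GG^*=\nabla^{-1}$ and $G^*\nabla^{it}=\nabla^{-it}G^*$. It suffices to show that the corresponding operator $\hG$ of the dual is $G^*$.

For $\varphi,\chi\in\I$, the relation $G^*z_\varphi=z_\chi$ holds if and only if $\chi=\varphi R$. In this case also $\hG z_\varphi=z_\chi$, by \eqref{hatRtau}. Applying this to $\varphi*\psi R$, where $\varphi,\psi\in\I$, we get
\begin{equation}
\label{Gstar}
G^*\hR(b')\heta(b)=\hR(b)\heta(b')
\end{equation}
for $b=W_\varphi^*$ and $b'=W_\psi^*$. The graph of $G^*$ is weakly closed, so \eqref{Gstar} extends, one variable at a time, to all $b,b'\in\Dom(\heta)$. By the statement on cores in (C2), $\hG\subset G^*$.

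The space $Z=\{z_\varphi:\varphi\in\I\}$ is invariant under $M$ by \eqref{module}, and under $\Delta^{it}$ because $\Delta^{it}z_\varphi=z_{\varphi\sigma_{-t}}$. So it is invariant under $\nabla^{it}=u_t\Delta^{it}$. The same is then true of $E=\{z\in Z\cap\Dom(G^*):G^*z\in Z\}$. This space contains the total set of vectors $\hR(W_\psi^*)z_\varphi$, so it is a core for $G^*$. We have seen that $\hG=G^*$ on $E$. Hence $G^*\subset\hG$.
\end{proof}

\begin{Prop}
\label{rho}
There is a strictly positive $\rho$ affiliated with $A$ such that $u_t=\lambda^{-it^2/2}\rho^{it}$, $\delta(\rho)=\rho\otimes\rho$, $\tau_t(\rho)=\rho$, $R(\rho)=\rho^{-1}$ and $\sigma_t(\rho)=\lambda^{-t}\rho$.
\end{Prop}

\begin{proof}
By Lemma \ref{nabla}, $u_t=\widehat\nabla^{-it}\Delta^{-it}$ implements $\widehat\beta_{-t}$ on $\hM$. Formula \eqref{shift} for the dual therefore says that
\[
\delta(u_t)=u_t\otimes r_t
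\]
for a strongly continuous family of unitaries $r_t$, necessarily in $M$. By (C4), $R(u_{-t})=u_t$ and $\tau_s(u_t)=u_t$. The first relation gives $u_t\otimes r_t=R(r_{-t})\otimes u_t$. Hence $u_t=c_tr_t$ with scalars $c_t$, and
\[
R(r_{-t})=r_t,\qquad c_{-t}=c_t,\qquad\delta(r_t)=r_t\otimes r_t,\qquad\tau_s(r_t)=r_t .
\]
By Assertion 4 of Theorem \ref{structure} and Lemma \ref{ergodic}, $g(s,t)=\sigma_s(r_t)r_t^*$ is a scalar. The cocycle identity becomes $c_{s+t}r_{s+t}=c_sc_tg(s,t)r_sr_t$. Proportional unitaries satisfying $\delta(r)=r\otimes r$ are equal. So $r_t=\rho^{it}$ is a one parameter group, and $g(s,t)=\gamma^{ist}$ for some $\gamma>0$. Now $c_t\gamma^{-it^2/2}$ is an even character of $\mathbb R$, so $c_t=\gamma^{it^2/2}$.

By (C3), $h\circ\Ad\rho^{it}=\gamma^th$. Since $\beta_t=\Ad\rho^{it}\circ\sigma_t\tau_t$, we get $h\beta_t=(\gamma\lambda)^th$. But $\varphi*\beta_t(a)=\varphi\beta_t*a$, so right invariance forces $h\beta_t=h$. Hence $\gamma=\lambda^{-1}$.

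Finally, $W\in\Mul(\K\otimes A)$ by Lemma \ref{dini} applied to $\WW$. As in \cite{MNW}, the formula $1\otimes\rho^{it}=(\rho^{-it}\otimes1)W(\rho^{it}\otimes1)W^*$ shows that $\rho^{it}$ is a strictly continuous unitary group in $\Mul(A)$. That is, $\rho$ is affiliated with $A$.
\end{proof}

The next proposition completes the proof of Theorem \ref{structure}. We agree that $\|Tx\|=\infty$ if $x\notin\Dom(T)$.

\begin{Prop}
$h(a*\varphi)=\varphi(\rho)h(a)$ for $a\in A_+$ and $\varphi\in A^*_+$.
\end{Prop}

\begin{proof}
We first show that
\begin{equation}
\label{hL}
h^L(a^*a)=\|\rho^{1/2}J\eta(a)\|^2,\qquad a\in\N\cap\N^* .
\end{equation}
The groups $\nabla^{is}$ and $\rho^{it}$ commute up to the factor $\lambda^{-ist}$. So $D=\Dom(\nabla^{1/2})\cap\Dom(\rho^{1/2})$ is invariant under both. It is dense, since it contains the Gaussian averages along $\nabla^{is}$ of vectors in $\Dom(\rho^{1/2})$. Hence it is a core for both operators. For $x\in D$ and $y=\eta(a^*)$, continue the identity $(\nabla^{-it}x|y)=\lambda^{-it^2/2}(\rho^{-it}x|\Delta^{it}y)$ analytically to $t=-i/2$. This gives $(\nabla^{1/2}x|y)=\lambda^{i/8}(\rho^{1/2}x|J\eta(a))$. Taking the supremum of the moduli over $\|x\|\le1$ and using (C2), we obtain \eqref{hL}.

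Both sides of \eqref{hL} are finite for some $a\ne0$. Indeed, for $0\ne b\in\N$ we have $J\eta(b\rho^{it})=\lambda^{t/2}\rho^{-it}J\eta(b)$ by (C1). So $b_1=\int e^{-t^2}b\rho^{it}\,dt$ is a nonzero element of $\N$ with $J\eta(b_1)\in\Dom(\rho^{1/2})$. Since $Jb_1^*J\in M'$, we may take $a=b_1^*b_1$. We fix this $a$.

Let $\varphi\ne0$ and write $\chi=\varphi R=\omega_{\zeta,\zeta}$. The map $m\mapsto m*\varphi=R(\chi*R(m))$ is normal on $M$ and commutes with the maps $m\mapsto\psi*m$. By Theorem \ref{uniqueness}, $h(m*\varphi)=ch(m)$ for some $c\in[0,\infty]$. Equivalently, $h^L(\chi*m)=ch^L(m)$. Applying $\top\otimes R$ to $\WW(\rho^{it}\otimes1)\WW^*=\rho^{it}\otimes\rho^{it}$ gives $\WW^*(J\rho J\otimes1)\WW=J\rho J\otimes\rho^{-1}$. By \eqref{parseval} and \eqref{hL},
\[
h^L(\chi*(a^*a))=\|(J\rho^{1/2}J\otimes1)\WW(\eta(a)\otimes\zeta)\|^2=h^L(a^*a)\,\|\rho^{-1/2}\zeta\|^2 .
\]
Hence $c=\chi(\rho^{-1})=\varphi(\rho)$.
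\end{proof}

\appendix

\section{Weights and GNS maps}
\label{appA}

Let $h$ be a locally finite lower semicontinuous weight on a separable C$^*$-algebra $A$. Its GNS representation is nondegenerate, and is faithful if $h$ is. Following \cite{MNW}, $h$ is \emph{strictly faithful} if the following holds. Whenever $h(a_n^*a_n)$ is bounded, $h(a_na_n^*)\to0$ and $h((b-a_n)^*(b-a_n))\le h(a_n^*a_n)$ for all $n$, we have $b=0$. We recall from \cite{MNW} the translation of this condition, with its proof.

\begin{Lem}
\label{strict}
$h$ is strictly faithful if and only if it is faithful and the map $\eta(a)\mapsto\eta(a^*)$, $a\in\N\cap\N^*$, is closable.
\end{Lem}

\begin{proof}
The inequality says that $b\in\N$ and $\|\eta(b)\|^2\le2\operatorname{Re}(\eta(b)|\eta(a_n))$. If the map is closable, every weak cluster point of $\eta(a_n)$ is $0$, so $\eta(b)=0$. Conversely, taking $a_n=0$ gives faithfulness. If $\eta(a_n^*)\to0$ and $\eta(a_n)\to x\ne0$, then any $b$ with $\eta(b)$ close to $x$ satisfies the inequality for all large $n$.
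\end{proof}

We use two standard facts \cite[VI.1, VII.2]{Ta}.
\begin{itemize}
\item[(A1)] If $h$ is strictly faithful, then $\eta(\N\cap\N^*)$ is a left Hilbert algebra generating $M$. Call $(y,c)\in\Hil\times M'$ a \emph{right bounded pair} if $ay=c\eta(a)$ for all $a\in\N$. The vectors $y$ of such pairs are dense in $\Hil$, and the operators $c$ are strongly dense in $M'$.
\item[(A2)] For a normal semifinite faithful weight on a von Neumann algebra, with GNS map $\theta$, the map $\theta(b)\mapsto\theta(b^*)$ is closable.
\end{itemize}
For a right bounded pair and $x\in\Hil$, the functional $\omega_{x,y}$ lies in $\I$, with vector $c^*x$. So $\I$ is dense in $M_*$ and the $z_\varphi$ are dense in $\Hil$. It follows that $\eta$ is norm-to-weak continuous on the separable set $\{a\in\N:\|\eta(a)\|\le1\}$. Hence $\Hil$ is separable.

\begin{Lem}
\label{weight}
Let $N\subset\Lin(\Hil)$ be a von Neumann algebra. Let $\theta$ be an injective $N$-linear map from a $\sigma$-weakly dense left ideal of $N$ to $\Hil$, whose graph is closed for the $\sigma$-weak and weak topologies. Then $k(b^*b)=\|\theta(b)\|^2$, with the value $\infty$ for $b\notin\Dom(\theta)$, defines a normal semifinite faithful weight on $N$.
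\end{Lem}

\begin{proof}
Polar decomposition shows that $k$ is well defined. For $a,b\in N_+$ put $c=(a+b)^{1/2}$. Write $a^{1/2}=uc$ and $b^{1/2}=vc$, where $u,v\in N$ and $u^*u+v^*v$ is the support of $c$. Then $c=u^*a^{1/2}+v^*b^{1/2}$. So $c\in\Dom(\theta)$ if and only if $a^{1/2},b^{1/2}\in\Dom(\theta)$, and in that case
\[
k(a)+k(b)=\|u\theta(c)\|^2+\|v\theta(c)\|^2=k(a+b).
\]
Let $a_j\nearrow a$ with $\sup k(a_j)<\infty$. Then $a_j^{1/2}\to a^{1/2}$ strongly, and $\theta(a_j^{1/2})$ has a weak cluster point. Since the graph is closed, $k(a)\le\sup k(a_j)$. Semifiniteness and faithfulness are part of the assumptions.
\end{proof}

\section{Analytic generators}
\label{appB}

The following facts can be found in \cite{CZ,Da}. A functional $\varphi\in A^*$ is \emph{entire} if $t\mapsto\varphi\tau_t$ extends to an entire function with values in $A^*$. Its value at $w$ is the bounded extension of $\varphi\circ\tau_w$, and its norm depends only on $\operatorname{Im}w$. The Gaussian averages $\sqrt{n/\pi}\int e^{-nt^2}\varphi\tau_t\,dt$ are entire. They tend to $\varphi$ weakly$^*$, and in norm if the orbit of $\varphi$ is norm continuous.

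For a $\sigma$-weakly continuous automorphism group $\tau$ of $M$, the generator $\tau_{i/2}$ is $\sigma$-weakly closed and multiplicative. A pair $(m,m')$ lies in its graph if and only if $(\varphi\tau_{i/2})(m)=\varphi(m')$ for all entire $\varphi\in M_*$. A $\sigma$-weakly dense $\tau$-invariant subspace of its domain is a core. Likewise, if $T$ is a strictly positive operator, a dense subspace of $\Dom(T)$ which is invariant under all $T^{it}$ is a core for $T$.

\section{Relative modular operators}
\label{appC}

These facts are used only in Sections \ref{unique} and \ref{modular}. See \cite[Ch.~VI--IX]{Ta} and \cite{St,Co}, and \cite[\S1]{KV1} for the extension in (C1). Below, $k$ is a normal semifinite faithful weight on $M$ with GNS map $\theta:\N_k\to\Hil_k$.
\begin{itemize}
\item[(C1)] $h$ extends to a normal semifinite faithful weight on $M$ with modular data $J$, $\Delta$, $\sigma$. The graph of its GNS map is the closure in $M\oplus\Hil$ of the graph of $\eta$. For $b\in\N$ and $m\in\Dom(\sigma_{i/2})$ we have $bm\in\N$ and $\eta(bm)=J\sigma_{i/2}(m)^*J\eta(b)$.
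\item[(C2)] The map $\eta(a)\mapsto\theta(a^*)$, $a\in\N\cap\N_k^*$, has a closure $S_k$, for which $\eta(\N_k^*\N)$ spans a core. The operator $\Delta_k=S_k^*S_k$ is strictly positive, $\Delta_k^{it}$ implements $\sigma_t^k$, and $k(aa^*)=\|\Delta_k^{1/2}\eta(a)\|^2$ for all $a\in\N$.
\item[(C3)] $(Dk:Dh)_t=\Delta_k^{it}\Delta^{-it}$ is a $\sigma$-cocycle in $M$. It equals $c^{it}$ if and only if $k=ch$. For a unitary $r\in M$ we have $(D(h\circ\Ad r):Dh)_t=r^*\sigma_t(r)$.
\item[(C4)] For an automorphism $\alpha$ we have $(D(k\alpha):D(h\alpha))_t=\alpha^{-1}((Dk:Dh)_t)$. For an involutive $*$-antiautomorphism $R$ we have $\sigma^{hR}_t=R\sigma_{-t}R$ and $(D(hR):D(kR))_t=R((Dk:Dh)_{-t})$.
\end{itemize}

\end{document}
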